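# Finite-amplitude and non-spherical fluctuations of higher-dimensional AdS black holes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study York's model of a fluctuating black hole with a negative cosmological constant in $D\ge4$ dimensions, allowing mass fluctuations of arbitrary amplitude, time dependence and angular shape. We show that the event horizon is a Lipschitz graph obeying a Hamilton–Jacobi equation. At every advanced time, its area is at most that of the spacetime with the spherically averaged mass. We then obtain the optimal upper and lower bounds on the mean entropy at a given mean mass and range of fluctuation, and the optimal lower bound on the mean surface gravity at a given mean mass. The black holes whose mean entropy cannot be raised by any fluctuation are exactly those at or above the Hawking–Page radius, a threshold that second-order theory misses. We also extend the known second-order formulas to all multipoles, with a uniform error bound, and show that they fail at short angular wavelengths, where the entropy shift becomes linear in the amplitude.

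## 1. Introduction

A black hole radiates at a temperature set by its surface gravity [1] and carries an entropy equal to a quarter of its horizon area [2]. Both quantities are usually evaluated on a stationary geometry. If the metric fluctuates, the event horizon is displaced. Because the horizon depends nonlinearly on the metric, the thermodynamic variables shift even when the fluctuation has zero mean.

York [3] modelled this effect by an ingoing Vaidya-type metric whose mass oscillates in spherical and non-spherical modes, and located the horizon perturbatively. Barrabès, Frolov and Parentani [4] computed the mean area, surface gravity and radiation of the spherical mode to second order in the amplitude, and later treated stochastic ensembles [5]. Han and Gwak carried the spherical calculation to higher dimensions [6], to anti-de Sitter (AdS) spacetime [7] and to BTZ black holes [8]. Horizon fluctuations have also been estimated by other methods [9, 10], recently through the linearized displacement of the event horizon [11].

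The AdS case has additional structure. Static AdS black holes have a minimum temperature, and at a larger radius they undergo the Hawking–Page transition [12], which is dual to deconfinement [13]. The work closest to ours is [7]. It gives the horizon, the mean area and the mean surface gravity for one spherical mode at second order, and it leaves the higher multipoles open. To our knowledge, the thermodynamics of this model has not been determined for non-spherical fluctuations of finite amplitude.

Such fluctuations require a different method, since the horizon need not be smooth. We borrow three ideas. Event horizons can be tracked with the eikonal equation [14], and causal boundaries can be described by the variational formulas of optimal control [15, 16]. Sobolev inequalities give the Penrose inequality for null shells on a light cone, as shown by Tod [17] and, in all dimensions, by Mars and Soria [18]. Finally, a rapidly varying potential acts on a Hamilton–Jacobi equation through its extreme value, as is known from homogenization theory [19].

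In this work, we combine these ideas to remove the restrictions of [7] on amplitude and symmetry. We find that non-spherical structure always lowers the horizon area relative to the spherically averaged spacetime. We determine the best possible bounds on the mean entropy, and find that the Hawking–Page radius decides whether a fluctuation can raise it. For a family of fluctuations with amplitude $\mu_0$ and angular wave number $l$, we show that the entropy deficit is of order $\min(\mu_0^2l^2,\mu_0)$. The area and surface gravity formulas of [7] follow as a special case.

The paper proceeds as follows. Section 2 defines the model, and Section 3 constructs the event horizon from null rays. Section 4 derives the thermodynamic bounds. Section 5 treats small amplitudes and large $l$, Section 6 treats large $D$, and Section 7 summarizes. The signature is mostly plus, and $G_D=c=\hbar=k_B=1$.

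## 2. Model of fluctuating black holes

We write $n=D-3\ge1$ and consider the metric

$$
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega_{D-2}^2,\qquad f=1-\frac{m(v,\theta)}{r^{n}}+\frac{r^2}{L^2},
\tag{2.1}
$$

where $\theta$ is a point of the unit sphere $S^{n+1}$. The asymptotically flat case $L=\infty$ is included. In York's model,

$$
m=M\Big[1+\sum_l(2l+1)\mu_l\sin(\omega_lv)\,Y_l(\theta)\Big],
\tag{2.2}
$$

and [7] keeps only $l=0$. We allow any smooth mass function on $v\ge0$ that satisfies

$$
0<m_-\le m(v,\theta)\le m_+,\qquad \sup|\nabla m|<\infty ,
\tag{2.3}
$$

where $\nabla$ is the gradient on the unit sphere. As in York's model, the metric is prescribed and the Einstein equations define its source. No energy condition is imposed. The collapsing shell that forms the black hole at $v=0$ plays no role, because the event horizon at time $v$ depends only on later times.

The static solutions are described by the functions

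$$
h(r)=r^n\Big(1+\frac{r^2}{L^2}\Big),\qquad k(r)=\frac{h'(r)}{2r^n}=\frac{n}{2r}+\frac{(n+2)r}{2L^2}.
\tag{2.4}
$$

A static black hole of radius $R_H$ has mass parameter $M=h(R_H)$ and surface gravity $\kappa=k(R_H)$. Its mass, temperature and entropy are

$$
M_{BH}=\frac{(n+1)\Omega_{D-2}}{16\pi}M,\qquad T_H=\frac{\kappa}{2\pi},\qquad S(M)=\frac{\Omega_{D-2}}{4}R_H^{n+1},
\tag{2.5}
$$

where $\Omega_{D-2}$ is the area of the unit sphere. The temperature is smallest at $R_{\min}=L\sqrt{n/(n+2)}$, and the Hawking–Page transition is at $R_H=L$.

We define $r_\pm$ by $h(r_\pm)=m_\pm$, and let $k_-$ and $k_+$ be the minimum and maximum of $k$ on $[r_-,r_+]$. Angle brackets denote the normalized average over the sphere, and an overbar denotes the average over both the sphere and time. For periodic $m$, the time average is taken over a period. Otherwise it is the limit of averages over $[0,T_j]$, along any sequence $T_j\to\infty$ for which the averages in question converge. For a fluctuating black hole, $M=\overline m$, and $R_H$, $\kappa$ and $T_H$ refer to the static black hole with this mass.

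Two elementary facts will be used repeatedly. First, the mean value theorem gives, for $r_1,r_2\in[r_-,r_+]$,

$$
h(r_1)-h(r_2)=\frac{2\gamma}{n+1}\big(r_1^{n+1}-r_2^{n+1}\big)\quad\text{with } k_-\le\gamma\le k_+ .
\tag{2.6}
$$

Second, let $\Delta(v)$ be bounded and locally Lipschitz, and let $\gamma(v)$ be bounded below by a positive constant. Multiplication by an integrating factor shows that

$$
\dot\Delta\le\gamma\Delta-g\quad\Longrightarrow\quad \Delta(v)\ge\int_v^\infty e^{-\int_v^s\gamma}\,g(s)\,ds
\tag{2.7}
$$

for bounded $g$. The same holds with both inequalities reversed.

## 3. Propagating null rays and the exact event horizon

We say that a point escapes if a future-directed causal curve leads from it to $r=\infty$. The event horizon is the boundary of the set of escaping points. Along a future-directed timelike curve, $v$ increases strictly and $2\dot r<f-r^2|\dot\theta|^2$, where the dot denotes $d/dv$. In terms of $y=1/r$, the corresponding equality is

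$$
\dot y=\tfrac12|\dot\theta|^2+W(v,\theta,y),\qquad W=\tfrac12\big(m\,y^{n+2}-y^2-L^{-2}\big).
\tag{3.1}
$$

Every piecewise smooth path $\theta(v)$ defines a null curve through (3.1). Timelike curves satisfy (3.1) with $>$ in place of equality.

Let $y_\pm=1/r_\pm$. In the open region $y<y_+$ we have $W<0$, and outgoing radial rays reach infinity. For $y\ge y_-$ we have $W\ge0$, so no curve leaves this region. A point that can reach an open set causally can also reach it along a timelike curve. By comparison of ordinary differential equations, a point therefore escapes if and only if some solution of (3.1) starting there enters $y<y_+$.

This criterion is unchanged if, outside $[y_+,y_-]$, we replace $W$ by its value at the nearer endpoint. We make this replacement until (3.4). Then $W$ is bounded and uniformly Lipschitz in $y$ and $\theta$, and solutions exist for all times.

Solutions with the same angular path keep their order and depend continuously on the initial value. The escaping set thus has the form $y<y_H(v,\theta)$, with $y_+\le y_H\le y_-$. A point escapes exactly when it can be carried to an escaping point at time $v+\tau$. This gives the dynamic programming formula

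$$
y_H(v,\theta)=\sup_{\theta(\cdot)}\Big\{y_H\big(v+\tau,\theta(v+\tau)\big)-\int_v^{v+\tau}\Big[\tfrac12|\dot\theta|^2+W\big(s,\theta(s),y(s)\big)\Big]ds\Big\}.
\tag{3.2}
$$

The supremum is over paths starting at $\theta$, and $y(s)$ is the solution of (3.1) that ends on $y_H$ at time $v+\tau$. The expression in braces equals $y(v)$.

We first show that $y_H$ is Lipschitz in $\theta$. Below, $C$ denotes constants independent of the point and the path. Take $\tau=1$ and a path that nearly attains the supremum. Since $y_H$ and $W$ are bounded, $\int|\dot\theta|^2ds\le C$.

Let $\tilde\theta$ be a point at distance $d$ from $\theta$. At time $s$, rotate the path through the angle $(v+1-s)d$ in the plane of $\theta$ and $\tilde\theta$. The new path starts at $\tilde\theta$ and has the same endpoint. Its position and its speed differ from the old ones by at most $d$, so the two functions $|\dot\theta|^2$ differ by at most $Cd$ in $L^1$. By Gronwall's inequality, $y(v)$ changes by at most $Cd$. Hence $y_H(v,\tilde\theta)\ge y_H(v,\theta)-Cd$, and by symmetry $y_H$ has a uniform angular Lipschitz constant $K$.

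Next, a path with $A=\int_v^{v+\tau}|\dot\theta|^2ds$ moves a distance at most $\sqrt{\tau A}$. Its value in (3.2) is therefore at most

$$
y_H(v+\tau,\theta)+K\sqrt{\tau A}-\tfrac12A+C\tau ,
$$

whereas the constant path gives at least $y_H(v+\tau,\theta)-C\tau$. It follows that $y_H$ is also Lipschitz in $v$, and that only paths with $A\le C\tau$ matter.

On these paths, $\theta(s)$ and $y(s)$ stay within $O(\tau)$ of $\theta$ and $y_H(v,\theta)$. The least value of $A$ for a displacement $\xi$ is $|\xi|^2/\tau$. At a point where $y_H$ is differentiable, (3.2) thus becomes

$$
0=\tau\,\partial_vy_H+\sup_\xi\Big(\xi\cdot\nabla y_H-\frac{|\xi|^2}{2\tau}\Big)-\tau W+o(\tau).
$$

By Rademacher's theorem, we obtain

$$
\partial_vy_H+\tfrac12|\nabla y_H|^2=W(v,\theta,y_H)\quad\text{almost everywhere}.
\tag{3.3}
$$

If we instead keep one path in (3.2) and let $\tau\to0$, we find that along every path

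$$
\frac{d}{dv}\,y_H\big(v,\theta(v)\big)\le\tfrac12|\dot\theta|^2+W(v,\theta,y_H)\quad\text{for almost every } v.
\tag{3.4}
$$

These relations involve $W$ only on $[y_+,y_-]$, so we now return to the original $W$. In terms of $r_H=1/y_H$, we have shown the following. *For every mass function satisfying (2.3), the event horizon is a Lipschitz graph $r=r_H(v,\theta)\in[r_-,r_+]$, and almost everywhere*

$$
\frac{2}{n+1}\,\partial_v r_H^{n+1}=h(r_H)+r_H^{n-2}|\nabla r_H|^2-m .
\tag{3.5}
$$

On a smooth part of the horizon, (3.5) is the usual condition for a null hypersurface. The derivation shows that it can be integrated over the whole horizon, whether or not creases are present.

For a continuous spherical mass function $w(v)\in[m_-,m_+]$, equation (3.5) reduces to

$$
2r^n\dot r=h(r)-w(v).
\tag{3.6}
$$

It has exactly one solution $r_w(v)$ with values in $[r_-,r_+]$. Existence follows by integrating backward from later and later times, since this interval is invariant under backward evolution. Uniqueness follows from (2.6) and (2.7).

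We will need two estimates for the horizon. For the first, suppose that $w\le m$. Every timelike curve then satisfies $2r^n\dot r\le h(r)-w$, so it cannot cross $r=r_w$ outward, and $r_H\ge r_w$. On the other hand, (3.4) says that $2r_H^n\dot r_H\ge h(r_H)-m-r_+^{n+2}|\dot\theta|^2$ along any path. Subtracting (3.6) and using (2.6) and (2.7), we obtain

$$
0\le r_H^{n+1}(v,\theta)-r_w^{n+1}(v)\le\frac{n+1}{2}\int_v^\infty e^{-k_-(s-v)}\Big[m\big(s,\theta(s)\big)-w(s)+r_+^{n+2}|\dot\theta|^2\Big]ds
\tag{3.7}
$$

for every path of bounded speed that starts at $\theta$.

The second estimate turns an approximate solution into an error bound. Let $\Phi(v,\theta)$ be smooth, with

$$
\big|\partial_v\Phi+\tfrac12|\nabla\Phi|^2-W(v,\theta,\Phi)\big|\le\delta .
$$

Suppose that $\partial_yW\ge\gamma_0>0$ on a compact interval $J\subset(0,\infty)$ that contains the values of $y_H$, $\Phi$ and $\Psi=\Phi+\delta/\gamma_0$.

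Along the path $\dot\theta=\nabla\Phi$, (3.4) gives $\frac{d}{dv}(y_H-\Phi)\le\gamma\,(y_H-\Phi)+\delta$ with $\gamma\ge\gamma_0$. Thus $y_H-\Phi\ge-\delta/\gamma_0$ by (2.7). Conversely, along any path,

$$
\dot\Psi\le\partial_v\Psi+\tfrac12|\nabla\Psi|^2+\tfrac12|\dot\theta|^2\le\tfrac12|\dot\theta|^2+W(v,\theta,\Psi).
$$

A curve that starts at $y\ge\Psi$ therefore remains there and cannot escape, so $y_H\le\Psi$. Altogether,

$$
|y_H-\Phi|\le\delta/\gamma_0 .
\tag{3.8}
$$

## 4. Horizon area and thermodynamics

Since $dv=0$ on a cut of constant $v$, the metric induced on a cut of the horizon is exactly $r_H^2\,d\Omega_{D-2}^2$. We define its area, its area radius $r_A$ and a measure $G$ of its distortion by

$$
\mathcal A(v)=\Omega_{D-2}\langle r_H^{n+1}\rangle=\Omega_{D-2}\,r_A^{n+1},\qquad G(v)=\big\langle r_H^{n-2}|\nabla r_H|^2\big\rangle .
\tag{4.1}
$$

The spherical average of (3.5) is

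$$
\frac{2}{n+1}\frac{d}{dv}r_A^{n+1}=\langle h(r_H)\rangle+G-\langle m\rangle .
\tag{4.2}
$$

We now use Beckner's inequality [20]. On the unit sphere $S^d$, every $u\in H^1$ satisfies

$$
\langle|u|^q\rangle^{2/q}\le\langle u^2\rangle+\frac{q-2}{d}\langle|\nabla u|^2\rangle
\tag{4.3}
$$

for $2<q\le2d/(d-2)$, and for every finite $q>2$ if $d=2$. The choice $d=n+1$, $q=2(n+1)/n$ and $u=r_H^{n/2}$ gives

$$
r_A^n\le\langle r_H^n\rangle+\frac{n}{2(n+1)}\,G .
$$

Hölder's inequality gives $r_A^{n+2}\le\langle r_H^{n+2}\rangle$. Consequently,

$$
\langle h(r_H)\rangle+G\ge h(r_A)+\frac{n+2}{2(n+1)}\,G .
\tag{4.4}
$$

Let $r_0(v)$ and $\mathcal A_0(v)$ be the horizon radius and area of the spherical spacetime with mass function $\langle m\rangle$. For $\Delta=r_0^{n+1}-r_A^{n+1}$, equations (3.6), (4.2), (4.4) and (2.6) yield

$$
\dot\Delta\le\gamma\Delta-\frac{n+2}{4}\,G,\qquad k_-\le\gamma\le k_+ .
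\tag{4.5}
$$

Applying (2.7), we arrive at

$$
\mathcal A(v)\le\mathcal A_0(v)-\frac{(D-1)\Omega_{D-2}}{4}\int_v^\infty e^{-k_+(s-v)}G(s)\,ds .
\tag{4.6}
$$

If $\mathcal A(v)=\mathcal A_0(v)$, then $G$ vanishes at later times, and (3.5) forces $m$ to be independent of $\theta$ at those times. The converse is immediate.

*At every advanced time, the horizon area is therefore at most that of the spherically averaged spacetime. Equality holds if and only if the mass function is spherically symmetric at all later times.* In particular, any nonzero superposition of the modes $l\ge1$ in (2.2) that satisfies (2.3) keeps the area strictly below its static value at all times.

We turn to time averages. Since $r_A$ is bounded, (4.2) gives the exact relation

$$
M=\overline{h(r_H)}+\overline G .
\tag{4.7}
$$

In the same way, $\overline{h(r_0)}=M$. We take the mean entropy to be the Bekenstein–Hawking entropy $\overline S=\overline{\mathcal A}/4$. This differs from the entropy that [7] defines by integrating the first law with the averaged temperature. Averaging (4.5) and using $\Delta\ge0$, we find

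$$
\overline S\le\overline{S\big(h(r_0)\big)}-\frac{(D-1)\Omega_{D-2}}{16k_+}\,\overline G .
\tag{4.8}
$$

Let $\widehat S$ be the smallest concave function on $[m_-,m_+]$ that lies above $S$. Jensen's inequality and $r_H\ge r_-$ give

$$
S(m_-)\le\overline S\le\widehat S(M).
\tag{4.9}
$$

We now show that neither bound can be improved when $m_-<M<m_+$.

For the upper bound, write $\widehat S(M)=pS(m_1)+(1-p)S(m_2)$ with $M=pm_1+(1-p)m_2$ and $m_1,m_2\in[m_-,m_+]$. Take a spherical mass of period $T$ that equals $m_1$ for a fraction $p$ of the period and $m_2$ for the rest. Smooth the jumps over unit intervals without changing the mean. By (2.6) and (2.7), the horizon differs from the corresponding static radius by $O(e^{-k_-t})$, where $t$ is the time remaining until the next jump. Hence $\overline S=\widehat S(M)+O(1/T)$.

For the lower bound, take a smooth time-independent $m(\theta)\in[m_-,m_+]$ with mean $M$ that equals $m_-$ on a finite set of points. Choose this set to come within distance $d$ of every point of the sphere. In (3.7), set $w=m_-$ and use the path that moves at unit speed to the nearest point of the set and stays there. Then $r_H^{n+1}-r_-^{n+1}\le Cd$, and $\overline S\to S(m_-)$ as $d\to0$.

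*Among smooth periodic fluctuations with mean $M$ and values in $[m_-,m_+]$, the infimum of the mean entropy is thus exactly $S(m_-)$, and the supremum is exactly $\widehat S(M)$.*

It remains to decide when $\widehat S(M)>S(M)$. The two are equal precisely when the tangent to $S$ at $M$ lies above $S$ on $[m_-,m_+]$. Since $S'(M)=(n+1)\Omega_{D-2}/(8\kappa)$, this means that $R_H$ minimizes

$$
\varphi(r)=h(r)-\frac{2\kappa}{n+1}\,r^{n+1}
\tag{4.10}
$$

on $[r_-,r_+]$. Up to a positive factor, $\varphi$ is the off-shell free energy at temperature $T_H$. Direct calculation gives

$$
\varphi'(r)=2r^n\big[k(r)-\kappa\big],\qquad\varphi(0)=0,\qquad\varphi(R_H)=\frac{R_H^n}{n+1}\Big(1-\frac{R_H^2}{L^2}\Big).
\tag{4.11}
$$

The derivative is negative between $R_H$ and $R_{\min}^2/R_H$, and positive outside this interval. There are three cases.

1. If $R_H\ge L$, then $\varphi(r)>\varphi(R_H)$ for all positive $r\ne R_H$. *Every fluctuation, of any amplitude and shape, has $\overline S\le S(M)$.* For periodic $m$, equality requires $G=0$ and $r_0=R_H$, and hence $m\equiv M$.

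2. If $R_{\min}<R_H<L$, there is a unique $r_c\in(0,R_{\min}^2/R_H)$ with $\varphi(r_c)=\varphi(R_H)$. *A fluctuation with values in $[m_-,m_+]$ and $\overline S>S(M)$ exists if and only if $m_-<h(r_c)$.* For $D=4$, factorizing the cubic $\varphi(r)-\varphi(R_H)$ gives $r_c=(L^2-R_H^2)/(2R_H)$.

3. If $R_H\le R_{\min}$, then $\varphi(r)<\varphi(R_H)$ for $r$ slightly below $R_H$. *Spherical fluctuations of arbitrarily small amplitude can raise the mean entropy.*

When the amplitude is unrestricted, the inequality $h(r)\ge2r^{n+1}/L$ and (4.8) give

$$
\overline S\le\frac{M_{BH}}{T_{HP}},\qquad T_{HP}=\frac{D-2}{2\pi L},
\tag{4.12}
$$

where $T_{HP}$ is the Hawking–Page temperature. For $R_H<L$, this bound is approached by the two-level fluctuation above with $m_2=h(L)$ and $m_1\to0$.

Finally, we define the mean surface gravity $\overline\kappa$ as in [4, 7], by averaging $\frac12\partial_rf=nm/(2r^{n+1})+r/L^2$ on the horizon. Eliminating $m$ with (3.5) gives

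$$
\tfrac12\partial_rf\big|_{r_H}=k(r_H)+\frac n2\frac{|\nabla r_H|^2}{r_H^3}-n\,\partial_v\ln r_H .
\tag{4.13}
$$

The last term averages to zero, so $\overline\kappa\ge\overline{k(r_H)}$.

Define a function $\mathcal K$ by $\mathcal K(h(r))=k(\min\{r,R_{\min}\})$. For $r\le R_{\min}$, its derivative is

$$
\mathcal K'=-\frac{n-(n+2)r^2/L^2}{2r^{n+1}\big[n+(n+2)r^2/L^2\big]},
$$

which increases to zero at $R_{\min}$. Thus $\mathcal K$ is convex and non-increasing, and $\mathcal K(h(r))\le k(r)$. Jensen's inequality and (4.7) give $\overline\kappa\ge\mathcal K(\overline{h(r_H)})\ge\mathcal K(M)$, that is,

$$
\overline\kappa\ge\begin{cases}\kappa, & R_H\le R_{\min},\\[2pt] \sqrt{(D-1)(D-3)}\,/L, & R_H>R_{\min}.\end{cases}
\tag{4.14}
$$

The first value is attained by the static black hole. The second is approached by two-level fluctuations with $m_1=h(R_{\min})$ and $m_2\to\infty$, because $k(r)/h(r)\to0$ at large $r$. *The bound (4.14) is therefore optimal at fixed mean mass, and fluctuations can lower the mean surface gravity exactly when $R_H>R_{\min}$.*

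## 5. Small amplitudes and the large $l$ limit

We now make contact with perturbation theory. Let

$$
m=M(1+\mu_0\psi),\qquad\psi=\sum_ja_j\sin(\omega_jv)\,Y_j(\theta),\qquad|\psi|\le1 .
\tag{5.1}
$$

The sum is finite and $\omega_j>0$. The $Y_j$ are real spherical harmonics of degrees $l_j\le l$, orthonormal with respect to $\langle\cdot\rangle$, and $l\ge1$. We write

$$
\lambda_j=l_j(l_j+n),\qquad\Omega_j=\frac{\omega_j}{\kappa},\qquad x=\frac{R_H^2}{L^2},\qquad b=(n+2)x,
$$

so that $\kappa=(n+b)/(2R_H)$.

Equation (3.5) is equivalent to $2\partial_vr_H=f+|\nabla r_H|^2/r_H^2$. Inserting $\tilde r=R_H+\mu_0\rho+\mu_0^2\sigma$ gives

$$
\partial_v\rho-\kappa\rho=-\frac{M\psi}{2R_H^n},
\tag{5.2}
$$

$$
\partial_v\sigma-\kappa\sigma=\frac{nM}{2R_H^{n+1}}\Big[\psi\rho-\frac{(n+1)\rho^2}{2R_H}\Big]+\frac{\rho^2}{2L^2}+\frac{|\nabla\rho|^2}{2R_H^2}.
\tag{5.3}
$$

The last term is absent in the spherical calculation of [7]. The bounded solution of $\partial_vu-\kappa u=-g$ is $u=\int_0^\infty e^{-\kappa s}g(v+s)\,ds$. In particular,

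$$
\rho=\frac{R_H(1+x)}{n+b}\sum_ja_j\,\frac{\sin(\omega_jv)+\Omega_j\cos(\omega_jv)}{1+\Omega_j^2}\,Y_j .
\tag{5.4}
$$

The functions $\rho$ and $\sigma$ are polynomials on the sphere of degrees at most $l$ and $2l$. A polynomial $u$ of degree $l$ satisfies $|\nabla u|\le l\max|u|$, by Bernstein's inequality on great circles. Hence

$$
|\rho|\le C,\qquad|\nabla\rho|\le Cl,\qquad|\sigma|\le Cl^2,\qquad|\nabla\sigma|\le Cl^3,
$$

where $C$ depends only on $D$, $L$ and $M$.

For small $\mu_0$ with $\mu_0l^2\le1$, the function $\Phi=1/\tilde r$ therefore solves (3.3) up to an error $O(\mu_0^3l^4)$. Both $\Phi$ and $y_H$ are within $O(\mu_0)$ of $1/R_H$, where $\partial_yW=\kappa+O(\mu_0)$. The estimate (3.8) applies and gives, uniformly in $v$ and $\theta$,

$$
r_H=R_H+\mu_0\rho+\mu_0^2\sigma+O(\mu_0^3l^4).
\tag{5.5}
$$

Multiplying (5.2) by $\rho$ and averaging gives $M\overline{\psi\rho}=2\kappa R_H^n\overline{\rho^2}$. The average of (5.3) then yields

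$$
\overline\sigma=-\frac{\big[n(n-1)+(n+1)b\big]\overline{\rho^2}+2\,\overline{|\nabla\rho|^2}}{2R_H(n+b)} .
\tag{5.6}
$$

We insert (5.4)–(5.6) into the averages of $r_H^{n+1}$ and of $nm/(2r_H^{n+1})+r_H/L^2$. The results are

$$
\frac{\overline S}{S(M)}=1+\frac{\mu_0^2(n+1)(1+x)^2}{4(n+b)^3}\sum_ja_j^2\,\frac{n-b-2\lambda_j}{1+\Omega_j^2}+O(\mu_0^3l^4),
\tag{5.7}
$$

$$
\frac{\overline\kappa}{\kappa}=1+\frac{\mu_0^2(1+x)^2}{4(n+b)^4}\sum_ja_j^2\,\frac{(n+1)(n^2-b^2)+4nb+2\lambda_j\big[n(n+1)+(n-1)b\big]}{1+\Omega_j^2}+O(\mu_0^3l^4).
\tag{5.8}
$$

For a single mode with $\lambda_j=0$, these are the mean area and mean surface gravity of [7]. In that case the correction in (5.7) changes sign at $b=n$, which is $R_H=R_{\min}$. Section 4 shows that at finite amplitude the threshold moves to $R_H=L$. Every mode with $l_j\ge1$ contributes negatively, in agreement with (4.6).

The correction in (5.7) grows like $\mu_0^2l^2$, whereas (4.9) limits the entropy deficit to $O(\mu_0)$. To see how the growth saturates, consider

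$$
m=M\big[1+\mu_0\sin(\omega v)P(\theta)\big],\qquad\langle P\rangle=0,\qquad\max|P|=1,\qquad0<\mu_0<1,
\tag{5.9}
$$

with $m_\pm=M(1\pm\mu_0)$. Let $\lambda$ be a number such that

$$
\langle Pu\rangle^2\le\lambda^{-1}\langle P^2\rangle\langle|\nabla u|^2\rangle
\tag{5.10}
$$

for all Lipschitz $u$. If $P$ contains only harmonics of degree $l$ or higher, we may take $\lambda=l(l+n)$.

Multiply (3.5) by $\sin(\omega v)P$, average, and integrate by parts in $v$. Then apply (5.10) to $u=h(r_H)$ and to $u=2r_H^{n+1}/(n+1)$. The gradients of these functions are $2r_H^nk(r_H)\nabla r_H$ and $2r_H^n\nabla r_H$, so

$$
\tfrac12M\mu_0\langle P^2\rangle\le(k_++\omega)\Big(\frac{2\langle P^2\rangle\,r_+^{n+2}\,\overline G}{\lambda}\Big)^{1/2}+\overline G .
$$

One of the two terms on the right is at least half of the left side. Since $r_0=R_H$ here, (4.8) gives the non-perturbative bound

$$
S(M)-\overline S\ge\frac{(D-1)\Omega_{D-2}M\langle P^2\rangle}{64k_+}\,\min\Big\{\frac{M\lambda\,\mu_0^2}{8r_+^{n+2}(k_++\omega)^2},\ \mu_0\Big\}.
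\tag{5.11}
$$

Both regimes of this bound are realized by $P=\cos(l\theta_1)$, where $\theta_1$ is the polar angle and $l$ is odd. This function is a Chebyshev polynomial of degree $l$ in $\cos\theta_1$. It is thus a finite sum of the zonal modes in (2.2), and it has zero mean by parity.

To verify (5.10), define

$$
F(\theta_1)=\sin^{-n}\theta_1\int_0^{\theta_1}\cos(lt)\sin^nt\,dt .
$$

The second mean value theorem gives $|F|\le2/l$ for $\theta_1\le\pi/2$. The same bound holds for $\theta_1\ge\pi/2$, because the integral over $[0,\pi]$ vanishes. Since $\langle Pu\rangle=-\langle F\,\partial_{\theta_1}u\rangle$, we may take $\lambda=l^2\langle P^2\rangle/4$. Moreover, $\langle P^2\rangle$ is positive and tends to $1/2$, so it is bounded below uniformly in $l$.

An upper bound on the deficit follows from (5.5) and (5.6) when $\mu_0l^2\le1$, and from (4.9) otherwise. For all odd $l$ and all sufficiently small $\mu_0$, we conclude that

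$$
C^{-1}\min(\mu_0^2l^2,\mu_0)\le S(M)-\overline S\le C\min(\mu_0^2l^2,\mu_0),
\tag{5.12}
$$

where $C$ depends only on $D$, $L$, $M$ and $\omega$.

For $\mu_0l^2\ge1$, we can also identify the horizon itself. The smallest value of the mass function on the sphere is

$$
w(v)=M\big(1-\mu_0|\sin\omega v|\big).
$$

At any time, every point lies within distance $\pi/l$ of a latitude on which $m=w$. These latitudes change only when $\sin\omega v$ changes sign.

In (3.7), choose a path that hops along a meridian to such a latitude and is otherwise at rest. It hops at the initial time and at each later zero of $\sin\omega v$. Each hop lasts a time $\tau=\pi/(\omega l\sqrt{\mu_0})\le\pi/\omega$. If a zero falls within the first hop, that hop goes directly to a latitude suited to the following half period.

The integrand in (3.7) vanishes between hops. Apart from the exponential weight, each hop contributes at most

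$$
2M\mu_0\tau+\frac{\pi^2r_+^{n+2}}{l^2\tau}\le\frac{C\sqrt{\mu_0}}{l}.
$$

The weights of successive hops decay geometrically, so

$$
0\le r_H^{n+1}(v,\theta)-r_w^{n+1}(v)\le\frac{C\sqrt{\mu_0}}{l}.
\tag{5.13}
$$

*In the large $l$ limit at fixed amplitude, the horizon thus converges uniformly to the spherical horizon of the minimum of the mass function.*

By (3.6), $\overline{h(r_w)}=\overline w=M(1-2\mu_0/\pi)$, and $h(r_w)-M=O(\mu_0)$. Expanding $S$ about $M$ and using $MS'(M)=M_{BH}/T_H$, we obtain

$$
\overline S=S(M)-\frac{2\mu_0}{\pi}\,\frac{M_{BH}}{T_H}\Big[1+O(\mu_0)+O\Big(\frac{1}{l\sqrt{\mu_0}}\Big)\Big].
\tag{5.14}
$$

The shift is of first order in the amplitude, although the fluctuation has zero mean. The reason is that an escaping ray can move sideways to where the mass is smallest, and at short wavelengths this motion costs little.

## 6. The horizon in the large $D$ limit

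In [7], the large $D$ limit [21] is used to evaluate the second-order perturbations. The estimate (3.8) allows us to determine the horizon in this limit to all orders in the amplitude, including its angular dependence.

We fix $R_H$ and $x$, and write $m=M\,U(t,\theta)$ with $t=\kappa v$. We assume that $|\nabla U|\le l$ and that $U_-\le U\le U_+$, where $0<U_-\le1\le U_+$ are independent of $D$. Define

$$
Q(t,\theta)=\int_0^\infty e^{-s}\,U(t+s,\theta)\,ds .
\tag{6.1}
$$

Then $\partial_tQ=Q-U$, $U_-\le Q\le U_+$ and $|\nabla Q|\le l$. For the trial surface $\tilde r=R_HQ^{1/n}$, we have

$$
2\partial_v\tilde r=\Big(1+x+\frac{2x}{n}\Big)Q^{1/n}\Big(1-\frac UQ\Big),\qquad f=1+xQ^{2/n}-(1+x)\frac UQ,\qquad\frac{|\nabla\tilde r|^2}{\tilde r^2}=\frac{|\nabla Q|^2}{n^2Q^2}.
$$

The first two expressions agree up to $O(1/n)$. Hence $\Phi=1/\tilde r$ solves (3.3) with an error $\delta=O(1/n+l^2/n^2)$.

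Let $J$ be the interval on which $U_-/2\le(R_Hy)^{-n}\le2U_+$. It contains $y_H$, because $(r_-/R_H)^n\ge U_-$ and $(r_+/R_H)^n\le U_+$. It also contains $\Phi$, with a margin of order $1/n$. On $J$,

$$
\partial_yW=\frac y2\big[(n+2)(1+x)\,U\,(R_Hy)^n-2\big]\ge\frac nC
$$

for large $n$. If $l/D$ is sufficiently small, $\Psi$ also lies in $J$, and (3.8) gives $|y_H-\Phi|\le C\delta/n$. Therefore

$$
\Big(\frac{r_H}{R_H}\Big)^{D-3}=\int_0^\infty e^{-s}\,U(\kappa v+s,\theta)\,ds+O\Big(\frac1D+\frac{l^2}{D^2}\Big),
\tag{6.2}
$$

uniformly in $v$ and $\theta$.

For $U=1+\mu_0\sin(\omega v)P(\theta)$ and $\Omega=\omega/\kappa$, the integral equals

$$
Q=1+\mu_0P(\theta)\,\frac{\sin\omega v+\Omega\cos\omega v}{1+\Omega^2}.
\tag{6.3}
$$

Set $P=1$ and $v=0$, and expand $r_H\simeq R_H(1+D^{-1}\ln Q)$ to second order in $\mu_0$. This reproduces the horizon values of the large $D$ perturbations on the shell found in [7]. Equation (6.2) resums them.

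## 7. Conclusions

We have determined the thermodynamics of the event horizon in York's model for AdS black holes in all dimensions $D\ge4$, without assuming spherical symmetry or small amplitude. The horizon satisfies the Hamilton–Jacobi equation (3.5) almost everywhere. Its area never exceeds that of the spherically averaged spacetime, and (4.6) bounds the difference in terms of the distortion of the horizon.

The mean entropy lies between $S(m_-)$ and the concave envelope $\widehat S(M)$, and both bounds are optimal. The two special radii of AdS thermodynamics emerge as exact thresholds. Fluctuations can raise the mean entropy precisely below the Hawking–Page radius, and they can lower the mean surface gravity precisely above the radius of minimum temperature. The second-order formulas, now known for all multipoles, hold when $\mu_0l^2\ll1$. For $\mu_0l^2\gg1$, the family studied in Section 5 has a horizon governed by the minimum of the mass function and an entropy deficit linear in $\mu_0$.

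These results concern a prescribed classical metric. We have not computed the ray-tracing function $V(u)$ or the outgoing spectrum. For a non-spherical horizon, we do not claim that $\overline\kappa/2\pi$ is the temperature of the emitted radiation. Determining that radiation, and extending the area comparison to rotating black holes, remain open.
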